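\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GF}{G_F}
\newcommand{\mw}{M_W}
\newcommand{\st}{s_W}
\newcommand{\ncr}[1]{\langle r^2_{\nu_{#1}}\rangle}

\title{The $W$ Box in Neutrino-Nuclear Coherent Scattering\\
and the Difference of Neutrino Charge Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the dependence of the coherent weak charge of a nucleus on the
neutrino flavor through order $\GF^2m_\ell^2$, at one electroweak loop and to
all orders in the strong interaction. At this order the $W$ box survives in
flavor differences, and it has so far been known for free quarks. We express it
through the charged-current structure functions of the nucleus. For
$\nu_\mu$ and $\nu_\tau$ its dominant part is then fixed, for every nucleus, by
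current algebra and by the Bjorken and Gross--Llewellyn Smith sum rules, which
supply the QCD corrections through $\alpha_s^3$. With a stated assumption on the
small long-distance remainder, the terms of order $\GF^2m_\tau^2$ shift the
extracted difference of charge radii by $(1.02\pm0.03)\%$ in xenon, about six
times the known two-loop correction. The strong interaction also lowers the
$\nu_\mu$--$\nu_\tau$ potential in isoscalar matter by $(6.0\pm1.4)\%$ from its
standard one-loop value.
\end{abstract}

The Standard Model assigns to each neutrino a gauge-independent charge radius
(NCR), defined by means of the pinch technique \cite{NCR}. In the normalization
of \cite{PBP}, its one-loop value is
\be
\ncr{\ell}=\frac{\GF}{4\sqrt2\,\pi^2}\,\big(3+2L_\ell\big),
\qquad L_\ell=\ln\frac{\mw^2}{m_\ell^2},\qquad \ell=e,\mu,\tau .
\label{ncr}
\ee
Papavassiliou, Bernab\'eu and Passera \cite{PBP} proposed to read it off the
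recoil spectrum in coherent scattering from a nucleus. They left open the effect
of a box graph, and noted that the boxes drop out when two flavors are compared,
as Sehgal had suggested \cite{Sehgal}. The process has since been observed
\cite{COHERENT}, and it now bounds the NCR \cite{Cagliari}. The most precise
predictions for the flavor differences include the two-loop QED term
\cite{HT,TMPP} and the nuclear Coulomb corrections \cite{Plestid}. They are made
at leading power in $m_\ell^2/\mw^2$, where the boxes do cancel.

At the next power the box with two $W$ bosons depends on the flavor. Botella,
Lim and Marciano \cite{BLM} computed this term for the neutrino index of
refraction, and their result was confirmed in \cite{MPRS,HZ}. These calculations
treat the target as a collection of free quarks, although the loop momentum runs
from $\mw$ down to about $m_\tau$. Three related results are available: the
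$O(\alpha_s)$ correction to the box with a massless lepton \cite{EKR,ES}, the
QCD corrections to the flavor-changing box in $K\to\pi\nu\bar\nu$ \cite{BB}, and
a recent dispersive calculation of the part of the refraction that is linear in
the neutrino energy \cite{beta}. We know of no calculation of strong-interaction
effects in the energy-independent term of order $\GF^2m_\ell^2$. Here we derive
this term for an arbitrary nucleus and to all orders in QCD; the result is given
by Eqs.~(\ref{master}), (\ref{S}) and (\ref{Spert}). The method is adapted from
the treatment of the $\gamma W$ box in beta decay by Sirlin \cite{Sirlin},
Marciano and Sirlin \cite{MS}, and Seng, Gorchtein, Patel and Ramsey-Musolf
\cite{Seng}.

Consider a spinless nucleus of mass $M$ and radius $R$, with $Z$ protons, $N$
neutrons and $A=Z+N$. We take it to be lighter than all hadronic states that one
charged current can produce from it. For a neutrino of energy $E\ll M$ and a
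momentum transfer $q\ll1/R$, the recoil spectrum is \cite{Freedman,PBP}
\be
\frac{d\sigma_\ell}{dy}=\frac{\GF^2}{2\pi}\,E^2(1-y)\,\big(Q_W^\ell\big)^2 ,
\label{xsec}
\ee
where $y$ is the recoil energy divided by its maximum $2E^2/M$. We normalize the
nuclear state to one particle per unit volume and denote its four-velocity by
$n$. The weak charge is then defined by the limit $q,E\to0$ of the amplitude,
\be
{\cal M}=-\frac{\GF}{2\sqrt2}\,Q_W^\ell\;\bar u\,\slashed n(1-\gamma_5)u .
\label{QW}
\ee
Its Born value is $Q_W^0=(1-4\st^2)Z-N$, with
$\st^2\mw^2=\pi\alpha/(\sqrt2\GF)$. The net numbers of up and down quarks are
$N_u=2Z+N$ and $N_d=Z+2N$. The small parameter of the problem is
\be
\kappa_\ell=\frac{\GF m_\ell^2}{2\sqrt2\,\pi^2}
=\frac{\alpha}{4\pi\st^2}\,\xi_\ell ,\qquad \xi_\ell=\frac{m_\ell^2}{\mw^2}.
\ee

We work in the 't~Hooft--Feynman gauge. At one electroweak loop, three classes
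of graphs depend on the neutrino flavor: the neutrino--photon vertex, the
neutrino--$Z$ vertex (both including the external-leg corrections), and the $W$
box. Boxes with Goldstone bosons carry quark masses and further powers of
$1/\mw$, and are dropped. The two vertex graphs involve a single hadronic
current. Its axial part has no expectation value in a spinless nucleus, and its
vector part is conserved, so at $q=0$ these graphs are not modified by the
strong interaction. We can therefore take them from the literature.

The $Z$ vertex adds $\kappa_\ell(L_\ell-3)\,Q_W^0$ to the weak charge; see
\cite{BLM} or Eq.~(3.13) of \cite{HZ}. The photon vertex follows from the
Inami--Lim photon and gluon penguin functions \cite{IL,BBL},
\[
D_0=-\tfrac49\ln\xi+O(\xi^2\ln\xi),\qquad
E_0=-\tfrac23\ln\xi+\tfrac32\,\xi+O(\xi^2\ln\xi).
\]
Indeed, this vertex is linear in the charge of the internal fermion. It equals
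$D_0$ at charge $2/3$, and its slope is $E_0$, because a common shift of the two
fermion charges couples as a gluon does. After the signs of all charges and weak
isospins are reversed, the neutrino corresponds to internal charge $1$. Up to a
flavor-independent constant, the contribution to the weak charge is therefore
\be
\frac{\alpha}{\pi}\,Z\Big(D_0+\tfrac13E_0\Big)
=\tfrac83\,\st^2\mw^2\,Z\,\ncr{\ell}+2\st^2\kappa_\ell\,Z .
\label{photon}
\ee
The first term is the shift of $\st^2$ given in \cite{PBP}.

The box involves two hadronic currents, and it is here that the strong
interaction enters. Let $J^\sigma$ be the charge-raising quark current, with
Dirac structure $\gamma^\sigma(1-\gamma_5)$, and define the connected forward
amplitude
\be
T^{\rho\sigma}(k)=i\int d^4z\;e^{ik\cdot z}\,
\langle A|\,{\rm T}\,J^{\rho\dagger}(z)J^\sigma(0)\,|A\rangle ,
\qquad \omega=k\cdot n,\quad Q^2=-k^2 .
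\ee
For a neutrino of momentum $p$, the direct and crossed boxes add up to
\be
{\cal M}_{\rm box}=i\GF^2\int\!\frac{d^4k}{(2\pi)^4}\,D^2\,
\frac{\bar u\gamma_\rho(\slashed p-\slashed k)\gamma_\sigma(1-\gamma_5)u}
{(p-k)^2-m_\ell^2}\;T^{\rho\sigma}(k),
\qquad D=\frac{\mw^2}{\mw^2+Q^2}.
\label{Mbox}
\ee
We set $p=0$ inside the loop and use
$\gamma_\rho\slashed k\gamma_\sigma(1-\gamma_5)=
(\Sigma_{\rho\sigma\lambda}+\Lambda_{\rho\sigma\lambda})\gamma^\lambda(1-\gamma_5)$,
where
\[
\Sigma_{\rho\sigma\lambda}=k_\rho g_{\sigma\lambda}+k_\sigma g_{\rho\lambda}
-g_{\rho\sigma}k_\lambda ,\qquad
\Lambda_{\rho\sigma\lambda}=\pm\, i\,\epsilon_{\rho\sigma\beta\lambda}k^\beta .
\]
The sign is fixed by this identity and will not be needed. With
$\Sigma_{\rho\sigma}=\Sigma_{\rho\sigma\lambda}n^\lambda$ and
$\Lambda_{\rho\sigma}=\Lambda_{\rho\sigma\lambda}n^\lambda$, one has
\be
\Sigma_{\rho\sigma}\Sigma^{\rho\sigma}=2(k^2+\omega^2),\qquad
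\Lambda_{\rho\sigma}\Lambda^{\rho\sigma}=2(k^2-\omega^2).
\label{squares}
\ee
After integration, the vector that multiplies $\gamma^\lambda$ can only point
along $n_\lambda$, so (\ref{Mbox}) takes the form (\ref{QW}). All intermediate
states lie above the nucleus, and the Wick rotation meets no singularity. It
gives $\omega=iQc$, with $-1\le c\le1$, and
$d^4k\to i\pi^2Q^2dQ^2\,\langle\cdots\rangle$, where
$\langle\cdots\rangle=\frac2\pi\int_{-1}^1dc\,\sqrt{1-c^2}\,(\cdots)$. Hence
\be
Q_W^{\rm box}=-\frac{\GF}{2\sqrt2\,\pi^2}\int_0^\infty\!dQ^2\,
\frac{Q^2D^2}{Q^2+m_\ell^2}\,S(Q^2),\qquad
S(Q^2)\equiv-\tfrac12\big\langle(\Sigma_{\rho\sigma}+\Lambda_{\rho\sigma})
T^{\rho\sigma}\big\rangle .
\label{box}
\ee
Now write $Q^2/(Q^2+m_\ell^2)=1-m_\ell^2/(Q^2+m_\ell^2)$, add the two vertices,
and collect all flavor-independent terms in $\bar Q_W$. This gives
\be
Q_W^\ell=\bar Q_W+\tfrac83\st^2\mw^2Z\,\ncr{\ell}
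+\kappa_\ell\left[(L_\ell-3)\,Q_W^0+2\st^2Z
+\int_0^\infty\!\frac{dQ^2\,D^2}{Q^2+m_\ell^2}\,S(Q^2)\right].
\label{master}
\ee
The structure of the nucleus thus enters the flavor dependence through one
function, $S(Q^2)$, which is the same for the three neutrinos.

To relate $S$ to observables we make the two assumptions on which the neutrino
sum rules \cite{Adler,Bjorken,GLS} rest. First, quark masses are neglected in
the divergence of $J$, the top quark being decoupled. Second, the three
amplitudes in (\ref{DR}) below need no subtractions, in accordance with their
Regge behavior. The equal-time commutator of $J^{0\dagger}$ with $J^\sigma$ is
twice the difference of the down-type and up-type $V-A$ currents. Since
$N_d-N_u=N-Z$, current conservation gives the Ward identities
\be
k_\rho T^{\rho\sigma}=k_\rho T^{\sigma\rho}=-2(N-Z)\,n^\sigma .
\label{ward}
\ee
The general tensor compatible with them is
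\be
T^{\rho\sigma}=-g^{\rho\sigma}T_1+n^\rho n^\sigma T_2+\Lambda^{\rho\sigma}T_3
+k^\rho k^\sigma T_4+(n^\rho k^\sigma+k^\rho n^\sigma)T_5 ,
\label{decomp}
\ee
with $\omega T_2+k^2T_5=-2(N-Z)$ and $k^2T_4+\omega T_5=T_1$. Eliminating $T_4$
and $T_5$, and noting that $\omega^2/k^2=c^2$, we find
\[
\omega\,T^\rho{}_\rho=-3\omega T_1+(1-c^2)\,\omega T_2-2(N-Z)\,c^2 .
\]
Moreover, (\ref{ward}) gives
$\Sigma_{\rho\sigma}T^{\rho\sigma}=-4(N-Z)-\omega T^\rho{}_\rho$, and
(\ref{squares}) gives $\Lambda_{\rho\sigma}T^{\rho\sigma}=-2Q^2(1-c^2)T_3$. With
$\langle c^2\rangle=1/4$ it follows that
\be
S=\tfrac74(N-Z)-\tfrac32\langle\omega T_1\rangle
+\tfrac12\langle(1-c^2)\,\omega T_2\rangle+Q^2\langle(1-c^2)\,T_3\rangle .
\label{ST}
\ee

Only the parts of $T_{1,2}$ that are odd in $\omega$, and the part of $T_3$ that
is even, survive these averages. Let $W_i^\nu$ be the coefficients, in the basis
(\ref{decomp}), of
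$\frac1{2\pi}\int d^4z\,e^{ik\cdot z}\langle A|J^{\rho\dagger}(z)J^\sigma(0)|A\rangle$.
Let $W_i^{\bar\nu}$ be those obtained by exchanging $J$ and $J^\dagger$, and put
$W_i^\pm=W_i^\nu\pm W_i^{\bar\nu}$. At fixed $Q^2$ the two cuts of $T_i$
contribute $W_i^\nu/(\omega'-\omega)+W_i^{\bar\nu}/(\omega'+\omega)$, for
$i=1,2,3$. Therefore
\be
T_{1,2}^{\rm odd}=\omega\int_0^\infty\!d\omega'\,
\frac{W_{1,2}^-}{\omega'^2-\omega^2},\qquad
T_3^{\rm even}=\int_0^\infty\!d\omega'\,
\frac{\omega'\,W_3^+}{\omega'^2-\omega^2}.
\label{DR}
\ee
The usual structure functions are $F_1=MW_1$, $F_2=\omega'W_2$ and
$F_3=2M\omega'W_3$, with $x=Q^2/(2M\omega')$. In the parton model they are
$F_1^\nu=d+\bar u+\dots$ and $F_3^\nu=2(d-\bar u+\dots)$.

Put $v=\omega'/Q$ and $r=(1+v^{-2})^{1/2}=(1+4M^2x^2/Q^2)^{1/2}$. The
denominators in (\ref{DR}) become $Q^2(v^2+c^2)$. The elementary integral
$\langle(v^2+c^2)^{-1}\rangle=2(r-1)$, together with $v^2=1/(r^2-1)$, yields
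\begin{gather}
\Big\langle\frac{c^2}{v^2+c^2}\Big\rangle=\frac{r-1}{r+1},\qquad
\Big\langle\frac{1-c^2}{v^2+c^2}\Big\rangle=\frac{(r-1)(2r+1)}{r+1},\nonumber\\
\Big\langle\frac{c^2(1-c^2)}{v^2+c^2}\Big\rangle=\frac{(r-1)(3r+1)}{4(r+1)^2}.
\end{gather}
We insert these in (\ref{ST}) and change variables, using
$|d\omega'|=\omega'dx/x$ and $r-1=4M^2x^2/[Q^2(r+1)]$. The result is
\be
\boxed{\;S(Q^2)=\frac74(N-Z)+\int_0^1\!\frac{dx}{(1+r)^2}
\left[3F_1^--\frac{(r-1)(3r+1)}{8x}\,F_2^-+(1+2r)\,F_3^+\right].\;}
\label{S}
\ee
It holds at every $Q^2$ and uses no model of the nucleus. The structure
functions include all final states, from discrete nuclear levels to deep
inelastic scattering. The constant term comes from the same commutator as the
Adler sum rule \cite{Adler}. The last term is proportional to the first
Nachtmann moment of $F_3^+$, whose weight also appears in \cite{Seng}.

At large $Q^2$ one has $r\to1$, and the $F_2$ term disappears. The two remaining
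integrals are those of the unpolarized Bjorken \cite{Bjorken} and
Gross--Llewellyn Smith \cite{GLS} sum rules,
\[
\int_0^1dx\,F_1^-=(N-Z)\,C_{\rm Bj},\qquad
\int_0^1dx\,F_3^+=6A\,C_{\rm GLS}.
\]
These hold for any nucleus, because the leading operators are the conserved
quark-number currents. Thus, with $\Lambda_h$ a hadronic scale,
\be
\boxed{\;S(Q^2)=\frac92\,A\;C_{\rm GLS}(Q^2)
+\frac{N-Z}{4}\,\big[\,7+3\,C_{\rm Bj}(Q^2)\big]+O(A\Lambda_h^2/Q^2).\;}
\label{Spert}
\ee
For $n_f$ light flavors and $a=\alpha_s(Q^2)/\pi$ in the $\overline{\rm MS}$
scheme, the coefficient functions are \cite{LTV,LV}
\begin{align}
C_{\rm GLS}&=1-a-(4.583-0.333\,n_f)\,a^2
-(41.44-8.020\,n_f+0.177\,n_f^2)\,a^3+O(a^4),\nonumber\\
C_{\rm Bj}&=1-\tfrac23a-(3.833-0.296\,n_f)\,a^2
-(36.15-6.331\,n_f+0.159\,n_f^2)\,a^3+O(a^4).
\label{C}
\end{align}
Because the coupling runs under the integral in (\ref{master}), the terms
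$(\alpha_sL_\tau)^j$ are summed for all $j$. At leading-logarithmic accuracy and
fixed $n_f$, they change the square bracket of (\ref{master}) by
\be
-\frac{9A+N-Z}{2\beta_0}\,\ln\frac{\alpha_s(m_\tau^2)}{\alpha_s(\mw^2)},
\qquad \beta_0=\frac{33-2n_f}{12}.
\ee

Two known limits test these formulas. For $\alpha_s=0$, Eq.~(\ref{Spert}) gives
$S=4N_d-N_u$. The integral in (\ref{master}) is then $(L_\ell-1)(4N_d-N_u)$, up
to higher powers of $\xi_\ell$, which is the free-quark box of
\cite{BLM,MPRS,HZ}. At first order in $a$ it gives $S=(4-2a)N_d-(1+a)N_u$. For
$m_\ell=0$, Eq.~(\ref{box}) then becomes
\be
\tfrac12\,Q_W^{\rm box}=-\frac{\alpha}{2\pi\st^2}
\Big(1-\frac{\alpha_s}{2\pi}\Big)N_d
+\frac{\alpha}{8\pi\st^2}\Big(1+\frac{\alpha_s}{\pi}\Big)N_u ,
\ee
with $\alpha_s$ taken at $\mw$. Both QCD coefficients agree with \cite{ES}.

We now evaluate the difference between $\nu_\tau$ and $\nu_\mu$. With
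$m_\tau=1.7769$~GeV, $m_\mu=0.10566$~GeV and $\mw=80.37$~GeV, define
\[
\kappa=\kappa_\tau-\kappa_\mu=1.315\times10^{-6},\qquad
\bar L=\frac{\kappa_\tau L_\tau-\kappa_\mu L_\mu}{\kappa}=7.60 .
\]
The box contributes $\kappa\int d\ln Q^2\,fS$ to $Q_W^\tau-Q_W^\mu$, where
\be
f=\frac{Q^4D^2}{(Q^2+m_\mu^2)(Q^2+m_\tau^2)},\qquad
\int d\ln Q^2\,f=\bar L-1=6.60 .
\label{f}
\ee
As in \cite{Seng}, we use perturbation theory above $Q_0^2=2$~GeV$^2$. The
region below $Q_0^2$ has weight
\[
\frac{m_\tau^2\ln(1+Q_0^2/m_\tau^2)-m_\mu^2\ln(1+Q_0^2/m_\mu^2)}
{m_\tau^2-m_\mu^2}=0.474 ,
\]
so the sum rules control $93\%$ of the total weight. Simpson's rule applied to
Table~\ref{tab} gives
\be
\int_{Q_0^2}^\infty\! d\ln Q^2\,f\,(1-C_{\rm GLS})=0.46,\qquad
\int_{Q_0^2}^\infty\! d\ln Q^2\,f\,(1-C_{\rm Bj})=0.33 .
\ee
Applied to $f$ itself it gives $6.13$, and the tail beyond the table is $0.01$.
Adding $0.47$ reproduces (\ref{f}) to $0.2\%$.

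\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
\hline
$\ln(Q^2/Q_0^2)$&0&1&2&3&4&5&6&7&8&9&10\\ \hline
$\alpha_s$&.362&.281&.231&.200&.176&.158&.143&.131&.121&.112&.105\\
$f$&.385&.630&.820&.915&.940&.904&.787&.556&.270&.081&.016\\
$1-C_{\rm GLS}$&.177&.124&.096&.077&.066&.058&.052&.047&.043&.040&.037\\
$1-C_{\rm Bj}$&.133&.090&.069&.054&.046&.041&.036&.033&.030&.027&.025\\ \hline
\end{tabular}
\caption{\label{tab}The ingredients of the short-distance integrals. The
coupling runs at four loops from $\alpha_s(M_Z^2)=0.118$, with $n_f=5$ above
$Q=4.18$~GeV and $n_f=4$ below.}
\end{table}

For the region below $Q_0^2$, let $h_0$ and $h_1$ be the $f$-weighted means of
the $\Lambda$ and $\Sigma$ parts of $S$ in (\ref{box}), divided by their
free-quark values $\frac92A$ and $\frac52(N-Z)$. This definition includes
nuclear and pion-mass effects. We obtain
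\begin{gather}
\int d\ln Q^2\,fS=(\bar L-1)(2Z+7N)-\delta_0\,A-\delta_1\,(N-Z),\nonumber\\
\delta_0=2.07+2.13\,(1-h_0),\qquad \delta_1=0.24+1.19\,(1-h_1).
\label{delta}
\end{gather}
The isoscalar correction $\delta_0$ is positive unless the long-distance moment
is, on average, about twice its free-quark value.

Equation (\ref{S}) makes $h_0$ and $h_1$ measurable, but we have not fitted them
to data. For the numerical estimates we \emph{assume} that they lie within
$0.25$ of the perturbative values at $Q_0^2$, that is, $h_0=0.82\pm0.25$ and
$h_1=0.96\pm0.25$. This gives errors of $0.53$ on $\delta_0$ and $0.30$ on
$\delta_1$. The other effects on $\delta_0$ are smaller. A power correction of
$0.1~{\rm GeV}^2/Q^2$ in $C_{\rm GLS}$ would contribute $0.14$, and the whole
$a^3$ term contributes $0.07$. The charm mass, which at lowest order multiplies
$4N_d$ by $1-|V_{cd}|^2m_c^2/(Q^2+m_c^2)$, would contribute $0.11$. Treating
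these as errors and adding them in quadrature,
\be
\delta_0=2.45\pm0.56,\qquad \delta_1=0.29\pm0.30 .
\label{deltanum}
\ee

Two further corrections lie outside our calculation, and we only estimate them.
The first is the second electroweak loop in the term proportional to $\kappa$.
Its natural relative size is $(\alpha/\pi)\bar L\simeq2\%$. The second is the
finite neutrino energy. By the forward dispersion relation (see \cite{beta}), it
adds to $Q_W^\tau-Q_W^\mu$ the term
\[
\frac{E}{\sqrt2\,\pi\GF}\int_0^\infty\frac{dE'}{E'^2}\,
\big(\sigma^{\rm CC}_{\nu_\mu}+\sigma^{\rm CC}_{\bar\nu_\mu}
-\sigma^{\rm CC}_{\nu_\tau}-\sigma^{\rm CC}_{\bar\nu_\tau}\big).
\]
The bracket is roughly $10^{-38}\,{\rm cm}^2\,(E'/{\rm GeV})$ per nucleon, over
some six units of $\ln E'$. This gives about $2\kappa A\,E/{\rm GeV}$, which at
$E=50$~MeV is well inside the error in (\ref{deltanum}). At finite $q$ the
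photon vertex must, of course, be given its known momentum dependence
\cite{TMPP,Cagliari}.

We can now state what a comparison of two flavors measures. From
(\ref{master}) and (\ref{delta}),
\be
Q_W^\mu-Q_W^\tau=\tfrac83\,\st^2\mw^2\,Z\,\big(\ncr{\mu}-\ncr{\tau}\big)
-\kappa\,(b_pZ+b_nN),
\label{diff}
\ee
where, for $\st^2=0.23$ and with the hadronic errors only,
\begin{align}
b_p&=3\bar L-5+2\st^2(7-2\bar L)-\delta_0+\delta_1=11.9\pm0.6,\nonumber\\
b_n&=6\bar L-4-\delta_0-\delta_1=38.9\pm0.6 .
\end{align}
The first term of (\ref{diff}), multiplied by its two-loop factor
$1+3\alpha/4\pi$, is the prediction $0.00876\,Z$ of \cite{TMPP}. The second term
is $-(1.56\,Z+5.11\,N)\times10^{-5}$. It comes mostly from the neutrons, so no
shift of $\st^2$ common to all nuclei can absorb it. If it is omitted, the
difference of charge radii inferred from (\ref{xsec}) is too small by
\be
0.89\%\quad(^{40}{\rm Ar}),\qquad 0.94\%\quad(^{74}{\rm Ge}),\qquad
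1.02\%\quad(^{132}{\rm Xe}).
\ee
The estimated error of each entry, including the electroweak one, is $0.03$
percentage points. These shifts are far below present experimental sensitivity,
but they are five to six times the two-loop QED term of $0.17\%$. Their
strong-interaction part alone is about half of that term. For $\nu_e$ and
$\nu_\mu$, Eq.~(\ref{master}) with $S$ of free-quark size gives a relative shift
of only about $4\times10^{-5}$, so for that pair the boxes can be ignored.

Finally, the same function $S$ governs refraction in neutral, unpolarized
matter. A species of density $n_j$ and weak charge $Q_{W,j}$ contributes
$\GF n_jQ_{W,j}/\sqrt2$ to the potential. The vertex terms, including the NCR,
cancel between protons and electrons. Each electron adds the box
$4\kappa(\bar L-1)$, which has no QCD correction at this order. Hence
\be
V_\tau-V_\mu=\frac{3\GF^2(m_\tau^2-m_\mu^2)}{2\pi^2}
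\left[\Big(\bar L-1-\frac{\delta_0-\delta_1}{6}\Big)n_p
+\Big(\bar L-\frac23-\frac{\delta_0+\delta_1}{6}\Big)n_n\right].
\label{V}
\ee
For $\delta_0=\delta_1=0$ this is the formula of Botella, Lim and Marciano
\cite{BLM}, which equals $\sqrt2\GF\,(2.60\,n_p+2.74\,n_n)\times10^{-5}$. With
(\ref{deltanum}) it becomes $\sqrt2\GF\,(2.46\,n_p+2.56\,n_n)\times10^{-5}$. In
isoscalar matter the strong interaction therefore lowers the
$\nu_\mu$--$\nu_\tau$ potential by $(6.0\pm1.4)\%$. Of this, $5.1$ percentage
points come from the region fixed by the sum rules, and do not depend on our
assumption about $h_0$.

\begin{thebibliography}{99}\small

\bibitem{NCR} J.~Bernab\'eu, L.~G.~Cabral-Rosetti, J.~Papavassiliou and
J.~Vidal, Phys.\ Rev.\ D {\bf 62} (2000) 113012; J.~Bernab\'eu,
J.~Papavassiliou and J.~Vidal, Phys.\ Rev.\ Lett.\ {\bf 89} (2002) 101802.

\bibitem{PBP} J.~Papavassiliou, J.~Bernab\'eu and M.~Passera,
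\emph{Neutrino-nuclear coherent scattering and the effective neutrino charge
radius}, PoS, International Europhysics Conference on High Energy Physics,
Lisbon (2005).

\bibitem{Sehgal} L.~M.~Sehgal, Phys.\ Lett.\ B {\bf 162} (1985) 370.

\bibitem{COHERENT} D.~Akimov et al.\ (COHERENT), Science {\bf 357} (2017) 1123.

\bibitem{Cagliari} M.~Atzori Corona, M.~Cadeddu, N.~Cargioli, F.~Dordei and
C.~Giunti, JHEP {\bf 05} (2024) 271 [arXiv:2402.16709]; M.~Atzori Corona et al.,
arXiv:2605.07975.

\bibitem{HT} R.~J.~Hill and O.~Tomalak, Phys.\ Lett.\ B {\bf 805} (2020) 135466
[arXiv:1911.01493].

\bibitem{TMPP} O.~Tomalak, P.~Machado, V.~Pandey and R.~Plestid, JHEP {\bf 02}
(2021) 097 [arXiv:2011.05960], in particular Eqs.~(2.21)--(2.23).

\bibitem{Plestid} R.~Plestid, arXiv:2304.09241.

\bibitem{BLM} F.~J.~Botella, C.~S.~Lim and W.~J.~Marciano, Phys.\ Rev.\ D
{\bf 35} (1987) 896.

\bibitem{MPRS} A.~Mirizzi, S.~Pozzorini, G.~G.~Raffelt and P.~D.~Serpico,
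arXiv:0907.3674.

\bibitem{HZ} J.~Huang and S.~Zhou, arXiv:2307.04685.

\bibitem{EKR} J.~Erler, A.~Kurylov and M.~J.~Ramsey-Musolf, Phys.\ Rev.\ D
{\bf 68} (2003) 016006.

\bibitem{ES} J.~Erler and S.~Su, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 71} (2013) 119
[arXiv:1303.5522]; the boxes are also listed in Eq.~(5) of arXiv:2402.16709.

\bibitem{BB} G.~Buchalla and A.~J.~Buras, Nucl.\ Phys.\ B {\bf 412} (1994) 106.

\bibitem{beta} \emph{Neutrino flavor refraction from virtual beta processes},
arXiv:2612.17529.

\bibitem{Sirlin} A.~Sirlin, Rev.\ Mod.\ Phys.\ {\bf 50} (1978) 573.

\bibitem{MS} W.~J.~Marciano and A.~Sirlin, Phys.\ Rev.\ Lett.\ {\bf 96} (2006)
032002.

\bibitem{Seng} C.-Y.~Seng, M.~Gorchtein, H.~H.~Patel and M.~J.~Ramsey-Musolf,
Phys.\ Rev.\ Lett.\ {\bf 121} (2018) 241804 [arXiv:1807.10197].

\bibitem{Freedman} D.~Z.~Freedman, Phys.\ Rev.\ D {\bf 9} (1974) 1389.

\bibitem{IL} T.~Inami and C.~S.~Lim, Prog.\ Theor.\ Phys.\ {\bf 65} (1981) 297.

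\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev.\ Mod.\
Phys.\ {\bf 68} (1996) 1125.

\bibitem{Adler} S.~L.~Adler, Phys.\ Rev.\ {\bf 143} (1966) 1144.

\bibitem{Bjorken} J.~D.~Bjorken, Phys.\ Rev.\ {\bf 163} (1967) 1767.

\bibitem{GLS} D.~J.~Gross and C.~H.~Llewellyn Smith, Nucl.\ Phys.\ B {\bf 14}
(1969) 337.

\bibitem{LTV} S.~A.~Larin, F.~V.~Tkachov and J.~A.~M.~Vermaseren, Phys.\ Rev.\
Lett.\ {\bf 66} (1991) 862.

\bibitem{LV} S.~A.~Larin and J.~A.~M.~Vermaseren, Phys.\ Lett.\ B {\bf 259}
(1991) 345.

\end{thebibliography}

\end{document}
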